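\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\def\beginProof{\par{\bf Proof: }}
\def\endProof{\ {\bf Q.E.D.}\par}
\def\Tr{\operatorname{Tr}}
\def\Ind{\operatorname{Ind}}
\def\Sym{\operatorname{Sym}}
\def\vol{\operatorname{vol}}
\def\sign{\operatorname{sign}}
\def\ch{\operatorname{ch}}
\def\ad{\operatorname{ad}}
\def\artanh{\operatorname{artanh}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ext{{\textstyle\bigwedge}}
\def\BZ{{\bf Z}}\def\BR{{\bf R}}\def\BC{{\bf C}}
\def\F{\mathcal{W}}\def\CT{\mathcal{T}}\def\TT{\widetilde T}
\def\fg{\mathfrak{g}}\def\fk{\mathfrak{k}}\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}\def\fh{\mathfrak{h}}\def\fs{\mathfrak{s}}
\def\fz{\mathfrak{z}}\def\fm{\mathfrak{m}}\def\fa{\mathfrak{a}}
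\def\dso{\frac{\partial}{\partial s}\Big|_{s=0}}
\begin{document}
\title{Quaternionic analytic torsion\\ of locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We compute the equivariant quaternionic analytic torsion of locally homogeneous antiselfdual bundles on all compact locally symmetric quaternionic K\"ahler manifolds of non-zero scalar curvature, for every isometry compatible with these data. In positive curvature this extends the formula of K\"ohler and Weingart beyond the identity component. In negative curvature, and in any rank, the torsion is the sum of a closed expression of the same kind and of the logarithm of a special value of a zeta function of closed geodesics.
\end{abstract}
\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

Explicit formulas for Ray--Singer torsions are known mainly in two situations. On symmetric spaces of the compact type they are given in terms of roots and characters, as in K\"ohler's computation of the holomorphic torsion \cite{KC}. On compact quotients of the dual spaces they involve closed geodesics. For the real torsion this was discovered by Fried \cite{F1} and extended to higher rank by Moscovici and Stanton \cite{MS1} and by Shen \cite{Sh}. For the holomorphic torsion, Fried \cite{F2} treated complex hyperbolic manifolds. Hermitian spaces of higher rank were studied by Deitmar \cite{D1}, \cite{D2}, and by Moscovici and Stanton \cite{MS2}. The latter assume that there is a single class of maximal cuspidal parabolic subgroups, and they continue their zeta function by means of an Ansatz which fails for some groups.

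The quaternionic analytic torsion $T^k_g(M,\F)$ was defined by K\"ohler and Weingart \cite{KW}, following a proposal of Leung and Yi \cite{LY}. It is attached to Salamon's complex
$$
 \cdots\longrightarrow\Sym^{k+q}H\otimes\ext^qE\otimes\F\longrightarrow
 \Sym^{k+q+1}H\otimes\ext^{q+1}E\otimes\F\longrightarrow\cdots
$$
on a compact quaternionic K\"ahler manifold $M$ with $TM\otimes\BC\cong H\otimes E$. Here $k\geq0$ is even, $\F$ is an antiselfdual bundle and $g$ is an isometry which preserves the quaternionic structure and lifts to $\F$. The main theorem of \cite{KW} evaluates this torsion when $M$ is a Wolf space, i.e.\ symmetric of the compact type, $\F$ is homogeneous and $g$ lies in the identity component. Henningsen \cite{He} has since given a fixed point formula for the index of the complex. We know of no computation of its torsion in negative curvature, or for the remaining isometries.

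In this paper we remove the hypotheses on the sign of the curvature and on the isometry. We obtain
$$
 T^k_g(M,\F)=\sum_\beta\CT^+_\beta
 \qquad\mbox{and}\qquad
 T^k_g(M,\F)=\sum_\beta\CT^-_\beta+\lim_{s\searrow0}\Big(\log R(s)-r_g\log\frac{s^2}2\Big)
$$
for compact locally symmetric $M$ of positive and of negative curvature, respectively (Theorems \ref{wolf} and \ref{main}). The sums run over roots. The numbers $\CT^\pm_\beta$ are explicit combinations of Lefschetz numbers with values and derivatives of Lerch zeta functions, $R$ is a product of zeta functions of geodesics, and $r_g$ is read off from the cohomology. There is no condition on the rank, on the lattice or on the highest weight of $\F$. As far as we are aware, this covers all known compact quaternionic K\"ahler manifolds of non-zero scalar curvature. According to the recent preprints \cite{OA}, \cite{HLW}, which we do not use, there are no others of positive curvature. Bundles which are not locally homogeneous are not treated here.

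In the second section we split the virtual bundle defining the torsion into one virtual bundle for each root, by holomorphic induction from a maximal torus. This realizes geometrically the sums over roots in \cite{KC} and \cite{KW}, and it is the reason why no Ansatz is needed. The third section deals with Wolf spaces. In the fourth section we evaluate the trace formula for each of these bundles. As in Shen's work, and as suggested in \cite{MS2} for the holomorphic torsion, we use Bismut's formula for orbital integrals \cite{B}, here in the twisted form due to Liu \cite{Liu}.

In the last section we assume that the parameter of the complex is regular. We then obtain a zero-free half-plane for each factor of $R$ and express its order at the critical point through harmonic sections. For singular parameters we determine only the total order $r_g$. Finally we compare the two signs of the curvature. Hirzebruch's proportionality principle holds for the local part of the torsion up to an explicit defect, which involves the numbers $\zeta'(-2j)$.

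\section{Quaternionic torsion and roots}

Let $X=G/K$ be a simply connected quaternionic K\"ahler symmetric space of dimension $4n\geq4$ whose scalar curvature has sign $\epsilon=\pm1$. We allow $G$ to have finitely many components. Its identity component $G^0$ is simple with finite centre, and $G$ acts by isometries preserving the quaternionic structure. Let $\Gamma\subset G$ be a discrete cocompact subgroup acting freely, set $M:=\Gamma\backslash X$, and let $g\in G$ normalize $\Gamma$. Every quaternionic isometry of a compact locally symmetric quaternionic K\"ahler manifold of non-zero scalar curvature arises in this way.

Write $\fg=\fk\oplus\fp$, so that $\fp_\BC=H\otimes E$ and $\fk$ contains an ideal $\mathfrak{sp}(1)$ acting on $H$. Let $V_\circ$ be a unitary $K$-module on which $\mathfrak{sp}(1)$ acts trivially, and let $\varphi$ be a unitary representation of the group generated by $\Gamma$ and $g$, both of finite dimension. By a locally homogeneous antiselfdual bundle we mean
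$$
 \F:=\Gamma\backslash\big((G\times_KV_\circ)\otimes\varphi\big).
$$
All bundles associated to representations below are understood to be twisted by $\varphi$, and groups act on sections from the left. For $\epsilon=1$ the manifold $M$ is simply connected \cite{Sa}, and we take $\Gamma$ and $\varphi$ to be trivial.

Let $S$ denote the spinor module of $\fp$. By \cite[Prop.~2.2]{KW} there is an isomorphism
$$
 \bigoplus_{q=0}^{2n}\Sym^{k+q}H\otimes\ext^qE\otimes\F\;\cong\;S\otimes\Sym^{k+n}H\otimes\F
$$
under which the Laplacian $\bigoplus_q\square_q$ of Salamon's complex is half the square of the twisted Dirac operator. The kernel of $\square_q$ is the cohomology $H^q:=H^{q,k}(M,\F)$. The torsion is $T^k_g(M,\F):=\zeta_g'(0)$, where
$$
 \zeta_g(s):=\sum_q(-1)^{q+1}q\,\Tr\big(g\,\square_q^{-s}\,\big|\,(\ker\square_q)^\perp\big).
$$

We make two reductions. With $\Gamma^0:=\Gamma\cap G^0$, the torsion of $g$ on $M$ is the mean of the torsions of the elements of $g\Gamma/\Gamma^0$ on $\Gamma^0\backslash X$. So we assume that $\Gamma\subset G^0$ and that $g$ generates $G/G^0$. Then $\F$ splits according to the $K^0$-isotypic components of $V_\circ$, and the summands which $g$ does not preserve contribute to no trace. So we assume that $V_\circ$ is isotypic for $K^0$.

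Fix a maximal torus $T\subset K^0$ and positive roots $\Sigma_K^+$ of $\fk$, and let $2\alpha$ be the positive root of $\mathfrak{sp}(1)$. Let $\fk^\pm$ be the sums of the positive and of the negative root spaces in $\fk_\BC$, and set $\fp^\pm:=H_{\pm\alpha}\otimes E$. If $\Psi$ denotes the set of the $2n$ roots in $\fp^+$, then $\Sigma_K^+\cup\Psi$ is a positive system of $\fg$, with half sum $\rho=\rho_K+n\alpha$. Weights are real linear forms on $i\ft$. Lengths are measured with the multiple of the Killing form which equals $-\epsilon$ times the Riemannian metric on $\fp$. Let $L$ be the space of highest weight vectors of $\Sym^kH\otimes V_\circ$, let $\lambda$ be its weight and set
$$
 \Lambda:=\lambda+\rho .
$$

Let $\Omega$ be the Casimir operator of $\fg$, with value $\|\mu\|^2-\|\rho\|^2$ at the infinitesimal character $\mu$. Parthasarathy's formula \cite{P} states that the Dirac operator twisted by a $\fk$-module of highest weight $\nu$ satisfies
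\begin{equation}\label{parth}
 D_\nu^2=\epsilon\,\big(\Omega+\|\rho\|^2-\|\nu+\rho_K\|^2\big).
\end{equation}
Thus $2\square_q$ is the operator $\Delta:=\epsilon(\Omega+\|\rho\|^2-\|\Lambda\|^2)$. The latter acts on the bundle associated to any $K$-module $\tau$. We denote the trace of $ge^{-t\Delta}$ on its sections by $\theta(\tau,t)$, and we extend this additively to virtual modules.

Let $\TT\subset K$ be the stabilizer of the pair $(T,\Sigma_K^+)$. It meets every component of $K$, and $\TT\cap K^0=T$. It fixes $\alpha$ and therefore preserves $\fp^+$ and $L$. The elements of $\TT\cap gG^0$ induce one automorphism $\sigma$ of $\ft$. Set $\fh:=i\ft^\sigma$ and identify $\fh^*$ with the space of $\sigma$-invariant linear forms on $i\ft$; it contains $\lambda$ and $\rho$. Let $\Phi$ be the set of weights of $\fh$ in $\fp^+$, and let $\fp^+_\beta$ be the weight space of $\beta\in\Phi$. If $g\in G^0$, then $\Phi=\Psi$. We put
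$$
 p_\beta:=\frac{2\langle\Lambda,\beta\rangle}{\|\beta\|^2},\qquad
 c_\beta:=\frac{|\langle\Lambda,\beta\rangle|}{\|\beta\|}.
$$

The flag manifold $F:=K/\TT=K^0/T$ is given the complex structure with holomorphic tangent space $\fk^+$. For a $\TT$-module $V$, let $\Ind V:=\sum_j(-1)^jH^j(F,V)$ be the virtual $K$-module obtained from the associated bundle. For $A\subset\Psi$, let $\BC_A\subset\ext^{|A|}\fp^+$ be the exterior product of the root spaces belonging to $A$. Let $N_\beta(A)$ be the number of roots in $A$ which restrict to $\beta$. Write $\ext_{-x}V:=\sum_q(-x)^q\ext^qV$, and let $\psi^\ell V$ be the virtual module with character $v\mapsto\Tr(v^\ell|V)$.

\begin{defin}
For $\beta\in\Phi$ and $\ell\in\BZ$ we define virtual $K$-modules
$$
 \tau_\beta:=\Ind\Big(L\otimes\sum_{A\subset\Psi}(-1)^{|A|}N_\beta(A)\,\BC_A\Big),\qquad
 \tau_{\beta,\ell}:=\Ind\big(L\otimes\psi^\ell\fp^+_\beta\otimes\ext_{-1}\fp^+\big).
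$$
\end{defin}

The sum over $A$ is a virtual $\TT$-module, because its coefficients are $\sigma$-invariant. It is the derivative at $x=1$ of $\ext_{-x}\fp^+_\beta\otimes\ext_{-1}(\fp^+/\fp^+_\beta)$. Hence its character at $v\in\TT$ is
\begin{equation}\label{charN}
 \det(1-v\,|\,\fp^+)\,\Tr\big((1-v^{-1})^{-1}\,\big|\,\fp^+_\beta\big).
\end{equation}
We have $\ext^q\fp^+=H_\alpha^{q}\otimes\ext^qE$, and the second factor is a module for a double cover of $K$. So the Borel--Weil theorem gives
\begin{equation}\label{BW}
 \Ind(L\otimes\ext^q\fp^+)=\Sym^{k+q}H\otimes\ext^qE\otimes V_\circ .
\end{equation}
As $\sum_\beta N_\beta(A)=|A|$, we obtain the splitting
\begin{equation}\label{split}
 \sum_{\beta\in\Phi}\tau_\beta=\sum_q(-1)^qq\,\Sym^{k+q}H\otimes\ext^qE\otimes V_\circ .
\end{equation}

The space $F_M:=\Gamma\backslash G/\TT$ is a compact complex manifold with holomorphic tangent space $\fk^+\oplus\fp^+$. It fibres over $M$ with fibre $F$. Consider the Lefschetz numbers
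$$
 P_\beta(\ell):=\sum_j(-1)^j\Tr\big(g\,\big|\,H^j(F_M,L\otimes\psi^\ell\fp^+_\beta)\big).
$$
By the holomorphic Lefschetz formula \cite{AS} they are characteristic numbers of the fixed point set of $g$. If $x_j$ are the Chern roots of $\fp^+_\beta$ there and $e^{i\phi_j}$ are the corresponding eigenvalues of $g$, then $\ell$ enters only through $\sum_je^{\ell(x_j+i\phi_j)}$. Thus there is a unique expression
\begin{equation}\label{exppol}
 P_\beta(z)=\sum_jb_jz^{n_j}e^{i\phi_jz},\qquad0\leq\phi_j<2\pi,
\end{equation}
valid for $z\in\BZ$. We use it to define $P_\beta$ on $\BC$, and we denote the sum of the terms with $\phi_j=0$ by $P^0_\beta$.

\begin{lemma}\label{index}
For all $\ell\in\BZ$ and $t>0$,
$$
 \theta(\tau_{\beta,\ell},t)=P_\beta(\ell)\,e^{-\epsilon t\|\beta\|^2\ell(\ell+p_\beta)}.
$$
In particular $P_\beta(0)=\dim\fp^+_\beta\cdot\sum_q(-1)^q\Tr(g|H^q)$.
\end{lemma}
\beginProof
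The virtual module $\psi^\ell\fp^+_\beta$ is a combination of irreducible $\TT$-modules $V$ on which $\fh$ acts by $\ell\beta$. We prove the formula with such a $V$ in its place. The $T$-weights of $V$ form one $\sigma$-orbit. If this orbit has several elements, then $g$ permutes the corresponding summands of all bundles involved and fixes none, so both sides vanish. Otherwise the only weight is $\ell\beta$. On the double cover of $\TT$ we have $\ext_{-1}\fp^+=(S^+-S^-)\otimes H_\alpha^n$. Therefore
$$
 \Ind(L\otimes V\otimes\ext_{-1}\fp^+)=(S^+-S^-)\otimes U,\qquad U:=\Ind(L\otimes V\otimes H_\alpha^n).
$$
By the multiplicativity of the index for $F_M\to M$, the equivariant index of the Dirac operator twisted by $U$ is the Lefschetz number of $L\otimes V$. By Bott's theorem, $U$ is zero or has infinitesimal character $\Lambda+\ell\beta$. So (\ref{parth}) gives $\Delta=D^2+\epsilon(\|\Lambda+\ell\beta\|^2-\|\Lambda\|^2)$, and the McKean--Singer formula proves the first claim. The second one follows from (\ref{BW}).
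\endProof

We now define the local terms of our formulas, dropping the index $\beta$ from $P_\beta$ and $p_\beta$. Let $\iota:=1$ if $p\geq0$ and $\iota:=-1$ otherwise. For $\Re s\gg0$ set
\begin{align*}
 \Xi^+_\beta(s)&:=\sum_{\ell>\max(0,-p)}P(\ell)\,\big(\ell^{-s}+(\ell+p)^{-s}\big),\\
 \Xi^-_\beta(s)&:=\iota\sum_{\ell\geq0,\ \ell+|p|>0}P(\iota\ell)\,(\ell+|p|)^{-s}-\iota\sum_{\ell\geq1}P(-\iota\ell)\,\ell^{-s}.
\end{align*}
By (\ref{exppol}) these are finite combinations of Lerch zeta functions, and they are holomorphic at $s=0$. Let $C_\beta(r)$ be the coefficient of $y^{-1}$ in the expansion of $P^0(y-p/2)\artanh^2(r/y)$ at $y=\infty$. This is an even polynomial in $r$. From the Taylor series of $\log^2(1+p/z)$ one finds
$$
 C_\beta(p/2)=\sum_{\phi_j=0}b_j\,\frac{(-p)^{n_j+1}}{2(n_j+1)}\sum_{m=1}^{n_j}\frac1m .
$$

\begin{defin}
We set
$$
 \CT^\pm_\beta:=(\Xi^\pm_\beta)'(0)+\frac12\,\Xi^\pm_\beta(0)\log\frac2{\|\beta\|^2}-C_\beta(p_\beta/2).
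$$
\end{defin}

Both terms will arise from the following identity, valid for $\Re x_1,\Re x_2>0$:
\begin{equation}\label{cosh}
 (x_1x_2)^{-s}=\frac{x_1^{-2s}+x_2^{-2s}}2-(x_1x_2)^{-s}\Big(\cosh\Big(s\log\frac{x_1}{x_2}\Big)-1\Big).
\end{equation}

\section{Quaternionic torsion for Wolf spaces}

In this section $\epsilon=1$. The isometry $g$ has a fixed point on the flag manifold $F_M=G/\TT$, so we may conjugate it into $\TT$. Let $W_G^\sigma$ be the centralizer of $\sigma$ in the Weyl group. For $w\in W_G^\sigma$ with representative $\dot w$, set $g_w:=\dot w^{-1}g\dot w\in\TT$. The Atiyah--Bott formula reads
\begin{equation}\label{AB}
 P_\beta(\ell)=\sum_{w\in W_G^\sigma}\frac{\Tr(g_w|L)\,\Tr(g_w^\ell|\fp^+_\beta)}{\det(1-g_w\,|\,\fk^-\oplus\fp^-)}
\end{equation}
if $g$ is generic in its coset modulo $\exp\ft^\sigma$. By continuity it determines $P_\beta(\ell)$ for all $g$. For $g\in G^0$ and irreducible $V_\circ$ it is Weyl's character $\chi_{\Lambda+\ell\beta}(g)$, and this is the case treated in \cite{KW}. Non-trivial automorphisms $\sigma$ occur for the complex Grassmannians of $2$-planes, for $E_6/{\bf SU}(6){\bf Sp}(1)$, and for the Grassmannians of oriented $4$-planes in $\BR^{2m}$, including triality for $m=4$.

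\begin{theor}\label{wolf}
Let $X=G/K$ be a Wolf space. For every $g\in G$,
$$
 \zeta_g(s)=\sum_{\beta\in\Phi}\Big(\frac2{\|\beta\|^2}\Big)^s\sum_{\ell>\max(0,-p_\beta)}\frac{P_\beta(\ell)}{\ell^s(\ell+p_\beta)^s}
 \qquad\mbox{and}\qquad
 T^k_g(X,\F)=\sum_{\beta\in\Phi}\CT^+_\beta .
$$
\end{theor}
\beginProof
We grade $\TT$-modules by the eigenvalue of the coroot of $2\alpha$, so that $\fp^+$ has degree one. Newton's identity
$$
 x\,\partial_x\ext_{-x}V=-\ext_{-x}V\otimes\sum_{\ell\geq1}x^\ell\psi^\ell V
$$
shows that $\tau_\beta+\sum_{\ell=1}^N\tau_{\beta,\ell}$ is induced from a virtual module with all degrees greater than $N$. As an $\mathfrak{sp}(1)$-module, each of its constituents therefore contains only the $\Sym^jH$ with $j>N$. Fix $\mu\in\BR$. Only finitely many irreducible $G^0$-modules give $\Delta$ the value $\mu$. By Frobenius reciprocity, $\mu$ is not an eigenvalue on the bundles of these constituents once $N$ is large. By Lemma \ref{index}, the trace of $g$ on the $\mu$-eigenspace belonging to $\tau_\beta$ is thus $-\sum P_\beta(\ell)$, summed over the $\ell\geq1$ with $\|\beta\|^2\ell(\ell+p_\beta)=\mu$. Together with (\ref{split}) this gives $\zeta_g$.

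The derivative is computed as in \cite[Lemma 8]{KC}; we give the argument in a form which we shall use again. Apply (\ref{cosh}) with $x_1=\ell$ and $x_2=\ell+p$. The first term contributes $\frac12\Xi_\beta^+(2s)$ to the inner sum. Expand the second term in the powers $y^{j-2s}$ of $y:=\ell+p/2$, using $\log(x_1/x_2)=-2\artanh(p/2y)$. All coefficients are $O(s^2)$. After summation over $\ell$, only the non-oscillating term $y^{-1-2s}$ has a pole at $s=0$, with principal part $1/2s$. So the inner sum equals $\frac12\Xi_\beta^+(2s)-s\,C_\beta(p/2)+O(s^2)$, and the claim follows.
\endProof

\section{Quaternionic torsion in negative curvature}

From now on $\epsilon=-1$. The isometry group of $M$ is finite, so every $\gamma\in g\Gamma$ is semisimple. Let $l_\gamma$ be the minimum of $d(x,\gamma x)$. Let $M_\gamma$ be the quotient of the set where it is attained by the centralizer of $\gamma$ in $\Gamma$. We write $[\gamma]$ for the $\Gamma$-conjugacy classes in $g\Gamma$. The finitely many classes with $l_\gamma=0$ correspond to the components of the fixed point set of $g$. The other classes correspond to the families of geodesics which close up under $g$, and their lengths $l_\gamma$ have a minimum $l_0>0$.

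After conjugation in $G^0$ we have $\gamma=e^au$ with $a\in\fp$, $u\in K$, ${\rm Ad}(u)a=a$ and $\|a\|=l_\gamma$. Denote the centralizers of $\gamma$ and of $a$ by $\fz(\gamma)=\fk(\gamma)\oplus\fp(\gamma)$ and $\fz(a)=\fk(a)\oplus\fp(a)$. For $Y\in i\fk(\gamma)$ set $\widehat A(Y|V):=\det\big(\frac{\ad Y/2}{\sinh(\ad Y/2)}\big|V\big)^{1/2}$ and
\begin{align*}
 J_\gamma(Y):={}&\big|\det(1-\gamma\,|\,\fg/\fz(a))\big|^{-1/2}\;\frac{\widehat A(Y|\fp(\gamma))}{\widehat A(Y|\fk(\gamma))}\\
 &\cdot\left[\frac1{\det(1-u\,|\,\fz(a)/\fz(\gamma))}\,
 \frac{\det(1-ue^Y\,|\,\fk(a)/\fk(\gamma))}{\det(1-ue^Y\,|\,\fp(a)/\fp(\gamma))}\right]^{1/2}.
\end{align*}
The square root is real analytic and positive at $Y=0$. We use the following form of the trace formula. It is due to Bismut \cite[Th.~6.1.1]{B} for $g\in G^0$ and to Liu \cite{Liu} in general. For every virtual $K$-module $\tau$ with character $\chi_\tau$,
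\begin{align}
 \theta(\tau,t)&=\sum_{[\gamma]}\Tr\varphi(\gamma)\,\vol(M_\gamma)\,I_\gamma(\tau,t),\label{trace}\\
 I_\gamma(\tau,t)&=\frac{e^{-t\|\Lambda\|^2-l_\gamma^2/4t}}{(4\pi t)^{\dim\fz(\gamma)/2}}
 \int_{i\fk(\gamma)}J_\gamma(Y)\,\chi_\tau(ue^Y)\,e^{-\|Y\|^2/4t}\,dY.\label{orb}
\end{align}
The term of $[\gamma]$ in (\ref{trace}) is the integral over a fundamental domain of $\sum_{\gamma'\in[\gamma]}\Tr(e^{-t\Delta}(x,\gamma'x)\gamma')$, formed with the heat kernel of $X$. The operator used in these references is $\mathcal L=\frac12(\Delta-\|\Lambda\|^2)$. Liu works with $G^0$ and an automorphism of it, for which we take conjugation by an element of finite order in $K\cap gG^0$. A power of this element which centralizes $G^0$ acts on each irreducible $K$-module by a scalar, and this scalar can be removed by rescaling.

Let $i\fs$ be a Cartan subalgebra of $\fk(\gamma)$. The element $u$ has a fixed point on $F$, so we may assume $u\in\TT$. As $\ft^\sigma$ contains regular elements of $\fg$, it is a Cartan subalgebra of $\fk^u$ and of $\fg^u$. We may therefore also assume $\fs\subset\fh$. If $l_\gamma=0$, then $\fs=\fh$.

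For $w\in W_K^\sigma$ set $u_w:=\dot w^{-1}u\dot w$ as before. For $\tau=\tau_\beta$ or $\tau_{\beta,\ell}$ and generic $Y\in\fh$, the Atiyah--Bott formula on $F$ and (\ref{charN}) give, by analytic continuation,
\begin{equation}\label{char}
 \chi_\tau(ue^Y)=\sum_{w\in W_K^\sigma}\Tr(u_w|L)\,e^{w\lambda(Y)}\,
 \frac{\det(1-ue^Y|w\fp^+)}{\det(1-ue^Y|w\fk^-)}\;\sum_\phi f\big(i\phi+w\beta(Y)\big).
\end{equation}
Here $e^{i\phi}$, $0\leq\phi<2\pi$, runs through the eigenvalues of $u$ on $w\fp^+_\beta$, and
$$
 f(x)=\frac1{1-e^{-x}}\quad\mbox{for }\tau_\beta,\qquad f(x)=e^{\ell x}\quad\mbox{for }\tau_{\beta,\ell}.
$$

The non-zero weights of $\fs$ in the complexification of a real $i\fs$-module $V$ come in pairs of opposite sign. Let $\Pi_V$ be the product of one weight from each pair. Let $\det'$ denote the product of the non-zero eigenvalues. For generic $Y\in\fs$ put
$$
 q_w(Y):=\frac{\det'(1-ue^Y|w\fp^+)}{\det'(1-ue^Y|w\fk^-)}
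$$
and
$$
 \varpi_w(Y):=\Pi_{\fk(\gamma)}(Y)^2\;\frac{\det'(1-u|w\fp^+)}{\det'(1-u|w\fk^-)}\;
 \frac{\det'(-\ad Y|(w\fp^+)^u)}{\det'(-\ad Y|(w\fk^-)^u)} .
$$

\begin{lemma}\label{cancel}
The function $\varpi_w$ is a constant multiple of $\Pi_{\fz(\gamma)}$, and on $\fs$
$$
 \Pi_{\fk(\gamma)}^2\,J_\gamma\,q_w=J_\gamma(0)\,\varpi_w\,e^{w\rho}.
$$
\end{lemma}
\beginProof
Write $\doteq$ for equality up to a non-zero constant factor. Let $e_V(Y)$ be the determinant of $1-ue^Y$ on the sum of the non-zero weight spaces of $\fs$ in $V_\BC$. If $u$ acts trivially on $V$, then $\widehat A(\,\cdot\,|V)^2\doteq\Pi_V^2/e_V$. The map $\ad a$ is an isomorphism $\fk/\fk(a)\to\fp/\fp(a)$ which commutes with $u$ and $\fs$. Hence
$$
 J_\gamma^2\doteq\frac{\Pi_{\fp(\gamma)}^2}{\Pi_{\fk(\gamma)}^2}\,\frac{e_{\fk(a)}}{e_{\fp(a)}}
 =\frac{\Pi_{\fp(\gamma)}^2}{\Pi_{\fk(\gamma)}^2}\,\frac{e_\fk}{e_\fp}.
$$
The module $w\fp^-$ is dual to $w\fp^+$, and likewise for $\fk$. So the identity $(1-x)^2=-x(1-x)(1-x^{-1})$ gives $q_w^2\doteq e^{2w\rho}e_\fp/e_\fk$. Thus the squares of $\Pi_{\fk(\gamma)}^2J_\gamma q_w$ and of $\Pi_{\fz(\gamma)}e^{w\rho}$ are proportional. Both functions are quotients of real analytic functions on $\fs$, so they are themselves proportional. Finally, the term of lowest order of the first one at $Y=0$ is $J_\gamma(0)\varpi_w$.
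\endProof

We need two standard integrals. Let $W_\gamma$ and $\rho_\gamma$ be the Weyl group and the half sum of the positive roots of $\fk(\gamma)$, and take for $\Pi_{\fk(\gamma)}$ the product of these roots. For an invariant function $h$, Weyl's formula states
\begin{equation}\label{weyl}
 \int_{i\fk(\gamma)}h\,dY=\frac{(2\pi)^{\deg\Pi_{\fk(\gamma)}}}{\#W_\gamma\;\Pi_{\fk(\gamma)}(\rho_\gamma)}\int_\fs h\,\Pi_{\fk(\gamma)}^2\,dY.
\end{equation}
For a homogeneous harmonic polynomial $\Pi$, such as the product of the positive roots of a root system, and for $\mu\in\fs_\BC^*\cong\fs_\BC$, the mean value property gives
\begin{equation}\label{gauss}
 \int_\fs\Pi(Y)\,e^{\mu(Y)-\|Y\|^2/4t}\,dY=(4\pi t)^{\dim\fs/2}\,(2t)^{\deg\Pi}\,\Pi(\mu)\,e^{t\langle\mu,\mu\rangle}.
\end{equation}

Assume first that $l_\gamma>0$, and set $d_\gamma:=\dim\fh/\fs$. Let $\fm$ be the common centralizer of $u$ and $\fs$ in $\fg$. It is reductive with Cartan subalgebra $\ft^\sigma$. By the maximality of $\fs$, the centralizer of $a$ in $\fm$ has the form $i\fs\oplus\fa$ with $a\in\fa\subset\fp$. This algebra is reductive and its derived algebra lies in the central subalgebra $i\fs$. So it is abelian, and it is a second Cartan subalgebra of $\fm$. Thus $d_\gamma=\dim\fa\geq1$. The map $\ad a:\fm\cap\fk\to\fm\cap\fp$ has kernel $i\fs$ and cokernel $\fa$. Hence
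\begin{equation}\label{count}
 \tfrac12\dim(\fm\cap\fp)-\tfrac12\big(\dim(\fm\cap\fk)-\dim\fh\big)=d_\gamma .
\end{equation}
If $d_\gamma=1$, then $\fm/i\fs$ has rank one and has both a compact and a split Cartan subalgebra, so it is $\mathfrak{sl}_2(\BR)$. In this case we denote its roots on $\fh$ by $\pm\delta$, so that $\fs=\ker\delta$, and we define
$$
 \omega_\beta(\gamma):=-\frac{\Tr\varphi(\gamma)\,\vol(M_\gamma)\,J_\gamma(0)}
 {l_\gamma\,(2\pi)^{(\dim M_\gamma-1)/2}\,\#W_\gamma\,\Pi_{\fk(\gamma)}(\rho_\gamma)}
 \sum_{\substack{w\in W_K^\sigma\\ w\beta=\pm\delta}}\Tr(u_w|L)\,\varpi_w(w\Lambda|_\fs).
$$
If $d_\gamma>1$ we set $\omega_\beta(\gamma):=0$.

\begin{lemma}\label{hyp}
If $l_\gamma>0$, then $I_\gamma(\tau_{\beta,\ell},t)=0$ and
$$
 \Tr\varphi(\gamma)\vol(M_\gamma)\,I_\gamma(\tau_\beta,t)=l_\gamma\,\omega_\beta(\gamma)\,\frac{e^{-tc_\beta^2-l_\gamma^2/4t}}{\sqrt{4\pi t}}.
$$
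\end{lemma}
\beginProof
By (\ref{weyl}) we need the characters on $ue^\fs$ only. In (\ref{char}), let $Y$ tend to a generic point of $\fs$ along a generic line. The factors of the two determinants which vanish in the limit come from $w\fp^+\cap\fm_\BC$ and from $w\fk^-\cap\fm_\BC$. By (\ref{count}) their quotient vanishes to order $d_\gamma$. The last sum in (\ref{char}) is regular for $\tau_{\beta,\ell}$, and it has at most a simple pole for $\tau_\beta$. This settles all cases except that of $\tau_\beta$ with $d_\gamma=1$.

In that case a pole occurs exactly if $w\fp^+_\beta$ meets $\fm_\BC$, i.e.\ if $w\beta=\pm\delta$. The intersection is then a line. As $(1-e^x)/(1-e^{-x})\to-1$ for $x\to0$, we get on $\fs$
$$
 \chi_{\tau_\beta}(ue^Y)=-\sum_{w\beta=\pm\delta}\Tr(u_w|L)\,e^{w\lambda(Y)}\,q_w(Y).
$$
By Lemma \ref{cancel}, the product of this function with $\Pi_{\fk(\gamma)}^2J_\gamma$ is
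$$
 -J_\gamma(0)\sum_{w\beta=\pm\delta}\Tr(u_w|L)\,\varpi_w\,e^{w\Lambda}.
$$
Now $i\fs\oplus\BR a$ is a Cartan subalgebra of $\fz(\gamma)$, and $a$ is central in $\fz(\gamma)$. So $\varpi_w$ is harmonic, and $\dim\fz(\gamma)=1+\dim\fs+2\deg\varpi_w$. Moreover $\fs=\ker w\beta$ implies $\|w\Lambda|_\fs\|^2=\|\Lambda\|^2-c_\beta^2$. The claim follows by inserting (\ref{weyl}) and (\ref{gauss}) into (\ref{orb}).
\endProof

The lemma shows that $\omega_\beta(\gamma)$ does not depend on the choices made. For an isolated geodesic, i.e.\ for $\dim M_\gamma=1$, the limit $t\to0$ in (\ref{orb}) gives the familiar weight
\begin{equation}\label{isol}
 \omega_\beta(\gamma)=\Tr\varphi(\gamma)\,\frac{\vol(M_\gamma)}{l_\gamma}\,J_\gamma(0)\,\chi_{\tau_\beta}(u).
\end{equation}

\begin{prop}\label{heat}
The polynomial $P^0_\beta(y-p_\beta/2)$ is odd in $y$, and
$$
 \theta(\tau_\beta,t)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{P_\beta(z)\,e^{t\|\beta\|^2z(z+p_\beta)}}{e^{2\pi iz}-1}\,dz
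 +\frac{e^{-tc_\beta^2}}{\sqrt{4\pi t}}\sum_{l_\gamma>0}l_\gamma\,\omega_\beta(\gamma)\,e^{-l_\gamma^2/4t}.
$$
\end{prop}
\beginProof
Let $l_\gamma=0$, so that $\fs=\fh$. By (\ref{char}), Lemma \ref{cancel} and (\ref{weyl}) there are constants $\kappa_w$, the same for $\tau=\tau_\beta$ and for all $\tau=\tau_{\beta,\ell}$, such that
$$
 I_\gamma(\tau,t)=\frac{e^{-t\|\Lambda\|^2}}{(4\pi t)^{\dim\fh/2}(2t)^{\deg\Pi}}\sum_{w,\phi}\kappa_w
 \int_\fh\Pi(Y)\,f\big(i\phi+w\beta(Y)\big)\,e^{w\Lambda(Y)-\|Y\|^2/4t}\,dY .
$$
Here $\Pi:=\Pi_{\fz(\gamma)}$ is the product of the positive roots of $\fz(\gamma)$. Set
$$
 Q_\gamma(z):=\sum_{w,\phi}\kappa_w\,e^{i\phi z}\,\Pi(w\Lambda+zw\beta).
$$
Then (\ref{gauss}) gives $I_\gamma(\tau_{\beta,\ell},t)=Q_\gamma(\ell)e^{t\|\beta\|^2\ell(\ell+p_\beta)}$. Lemmas \ref{index} and \ref{hyp} and (\ref{trace}) now show
\begin{equation}\label{PQ}
 P_\beta(z)=\sum_{l_\gamma=0}\Tr\varphi(\gamma)\vol(M_\gamma)\,Q_\gamma(z)
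\end{equation}
for $z\in\BZ$. By the uniqueness of (\ref{exppol}) this holds for all $z$. If $\phi=0$ occurs for some $w$, then $w\beta$ is a root of $\fz(\gamma)$. Its reflection changes the sign of $\Pi$, and it replaces $z$ by $-p_\beta-z$ in $w\Lambda+zw\beta$. This proves the first claim.

For $0<\phi<2\pi$ and real $x$, the residue theorem yields the absolutely convergent integral
$$
 \frac1{1-e^{-i\phi-x}}=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{e^{z(i\phi+x)}}{e^{2\pi iz}-1}\,dz .
$$
We insert this for $f$ and apply (\ref{gauss}). The terms with $\phi=0$ are obtained by letting $\phi\searrow0$. Dominated convergence applies because $w\beta$ then divides $\Pi$ and $|1-e^{-i\phi-x}|\geq|1-e^{-x}|$. We find
$$
 I_\gamma(\tau_\beta,t)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{Q_\gamma(z)\,e^{t\|\beta\|^2z(z+p_\beta)}}{e^{2\pi iz}-1}\,dz .
$$
The proposition follows from (\ref{trace}), (\ref{PQ}) and Lemma \ref{hyp}.
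\endProof

Let $h_X$ be the exponential growth rate of the volume of balls in $X$.

\begin{lemma}\label{conv}
For $s>h_X$ there are constants $C,N$, independent of $k$, such that
$$
 \sum_{l_\gamma>0}l_\gamma\,|\omega_\beta(\gamma)|\,e^{-sl_\gamma}\leq C(1+k)^N .
$$
\end{lemma}
\beginProof
On the constituents of $\tau_\beta$, the operator $\Delta-\nabla^*\nabla$ is an endomorphism of norm $O((1+k)^2)$. Their total dimension grows polynomially in $k$. Choose $t:=(1+k)^{-2}$. By semigroup domination and the comparison theorem for heat kernels in non-positive curvature \cite{DGM}, the heat kernel on $X$ is bounded by $Ct^{-2n}e^{-d(x,y)^2/4t}$. Also $tc_\beta^2$ is bounded. So Lemma \ref{hyp} gives
$$
 l_\gamma|\omega_\beta(\gamma)|\leq C(1+k)^N\int_{\mathcal D}\sum_{\gamma'\in[\gamma]}e^{(l_\gamma^2-d(x,\gamma'x)^2)/4t}\,dx
$$
for a bounded fundamental domain $\mathcal D$. For $d\geq l\geq0$ we have
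$$
 -sl+\frac{l^2-d^2}{4t}\leq-sd+s(d-l)-\frac{(d-l)^2}{4t}\leq-sd+s^2t .
$$
It remains to note that the Poincar\'e series $\sum_{\gamma'\in g\Gamma}e^{-sd(x,\gamma'x)}$ is bounded on $\mathcal D$.
\endProof

\begin{defin}
For $\Re s>h_X$ and for real $s>h_X$, respectively, we set
$$
 \log Z_\beta(s):=-\sum_{l_\gamma>0}\omega_\beta(\gamma)\,e^{-sl_\gamma},\qquad
 \log R(s):=\sum_{\beta\in\Phi}\log Z_\beta\Big(\sqrt{s^2+c_\beta^2}\,\Big).
$$
\end{defin}

We can now state the main result. Put
$$
 q_\Lambda:=n+\frac12\sum_{\eta\in\Psi}\sign\langle\Lambda,\eta\rangle,\qquad
 r_g:=\sum_q(-1)^q(q-q_\Lambda)\Tr(g|H^q).
$$

\begin{theor}\label{main}
Let $M=\Gamma\backslash X$ have negative scalar curvature.

(a) The derivative of $\log Z_\beta$ extends meromorphically to $\BC$. Its poles are simple and lie on $\BR\cup i\BR$. If $g=1$, then $Z_\beta$ itself is meromorphic on $\BC$.

(b) The function $\log R$ extends analytically to all $s>0$, and the equivariant quaternionic torsion is given by
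$$
 T^k_g(M,\F)=\sum_{\beta\in\Phi}\CT^-_\beta+\lim_{s\searrow0}\Big(\log R(s)-r_g\log\frac{s^2}2\Big).
$$
In particular, $T^k_g(M,\F)=\sum_\beta\CT^-_\beta+\log R(0)$ if $H^q=0$ for all $q\neq q_\Lambda$, for instance if the complex is acyclic.
\end{theor}
\beginProof
Fix $\beta$ and write $P$, $p$ as before and $b:=\|\beta\|/\sqrt2$. Let $m_\beta(\mu)$ be the trace of $g$ on the virtual $\mu$-eigenspace of $\Delta$ belonging to $\tau_\beta$. For $x\gg0$ set
$$
 D_\beta(x):=-\dso\sum_\mu m_\beta(\mu)\Big(\frac{\mu+x}2\Big)^{-s}
 =-\dso\frac{2^s}{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tx}\,\theta(\tau_\beta,t)\,dt .
$$
This is the logarithm of an equivariant zeta determinant. So $D_\beta'$ is meromorphic on $\BC$, with simple poles at $x=-\mu$ of residue $m_\beta(\mu)$.

Define $r>0$ by $x=\|\beta\|^2r^2-c_\beta^2$, that is, $x/2=b^2(r^2-p^2/4)$. We insert Proposition \ref{heat}. By Lemma \ref{conv} and the formula
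$$
 \int_0^\infty\frac{l\,e^{-v^2t-l^2/4t}}{\sqrt{4\pi t}}\,\frac{dt}t=e^{-vl}\qquad(v,l>0),
$$
the geodesics contribute $\log Z_\beta(\|\beta\|r)$ to $D_\beta(x)$. The contour integral contributes the derivative at $s=0$ of $-b^{-2s}\xi(s)$, where
$$
 \xi(s):=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{P(z)}{e^{2\pi iz}-1}\,\big((r-y)(r+y)\big)^{-s}\,dz,\qquad y:=z+\frac p2 .
$$
Apply (\ref{cosh}) with $x_1=r-y$ and $x_2=r+y$. Away from its poles, $P(z)/(e^{2\pi iz}-1)$ grows polynomially, because $0\leq\phi_j<2\pi$. For $\Re s\gg0$ we can therefore close the contour to the left for $x_1^{-2s}$ and to the right for $x_2^{-2s}$. So the first term of (\ref{cosh}) contributes $-\frac12\Xi(2s,r)$ to $\xi(s)$, with
$$
 \Xi(s,r):=\sum_{\ell\geq1}P(\ell)\Big(r+\frac p2+\ell\Big)^{-s}-\sum_{\ell\leq0}P(\ell)\Big(r-\frac p2-\ell\Big)^{-s}.
$$
The second term of (\ref{cosh}) is $O(s^2)$, so only a pole of its integral at $s=0$ matters. Up to exponentially small terms, $P(z)/(e^{2\pi iz}-1)$ is zero for $\Im z\to-\infty$ and is $-P^0(z)$ for $\Im z\to+\infty$. At the latter end
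$$
 \log^2\frac{x_1}{x_2}=-\pi^2+4\pi i\artanh\frac ry+4\artanh^2\frac ry .
$$
As $P^0$ is an odd polynomial in $y$, the coefficient of $y^{-1}$ in $P^0\log^2(x_1/x_2)$ is $4C_\beta(r)$. Among the integrals $\int^{i\infty}y^j(-iy)^{-2s}dy$ only the one with $j=-1$ has a pole at $s=0$, and its principal part is $1/2s$. Hence
$$
 \xi(s)=-\tfrac12\Xi(2s,r)+s\,C_\beta(r)+O(s^2).
$$
We have shown that
\begin{equation}\label{det}
 D_\beta(x)=\log Z_\beta(\|\beta\|r)+\mathcal E_\beta(r),\qquad
 \mathcal E_\beta(r):=\dso b^{-s}\,\Xi(s,r)-C_\beta(r).
\end{equation}

By the properties of the Lerch zeta function, $\mathcal E'_\beta$ is meromorphic on $\BC$ with simple poles. They lie at $r=p/2+\ell$ for $\ell\leq0$, with residue $P(\ell)$, and at $r=-p/2-\ell$ for $\ell\geq1$, with residue $-P(\ell)$; residues at coinciding points are added. For $g=1$ all the numbers $P(\ell)$ and $m_\beta(\mu)$ are integers. Thus (\ref{det}) proves (a).

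In particular $\mathcal E_\beta$ is holomorphic for $\Re r>|p|/2$. Let $x\searrow0$, so that $r\searrow|p|/2$. Only the term $\ell=0$ of $\Xi$ can become singular, and it contributes $P(0)\log(b(r-p/2))$ to $\mathcal E_\beta$. For $p<0$ this stays regular. For $p=0$ it equals $\frac12P(0)\log(x/2)$. For $p>0$ it equals
$$
 P(0)\log\frac x2-P(0)\log\big(b(r+p/2)\big),
$$
and the second summand tends to the contribution of the term $\ell=0$ of $\Xi_\beta^-$ to $\CT^-_\beta$. In all three cases
\begin{equation}\label{limit}
 \mathcal E_\beta(r)=\frac{1+\sign p}2\,P(0)\log\frac x2+\CT^-_\beta+o(1).
\end{equation}
On the other hand, (\ref{split}) identifies $\sum_\beta D_\beta(x)$ with $\sum_q(-1)^qq\log\det_g(\square_q+x/2)$. This is analytic for $x>0$, and
$$
 \sum_\beta D_\beta(x)=\sum_q(-1)^qq\Tr(g|H^q)\,\log\frac x2+T^k_g(M,\F)+o(1).
$$
Now sum (\ref{det}) over $\beta$ with $x=s^2$. Then (\ref{limit}) and the value of $P_\beta(0)$ from Lemma \ref{index} give (b).
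\endProof

\begin{cor}
For fixed $M$, $\F$, $g$ and $k\to\infty$,
$$
 T^k_g(M,\F)=\sum_{\beta\in\Phi}\CT^-_\beta+O\big(k^Ne^{-k\|\alpha\|l_0/2}\big).
$$
\end{cor}
\beginProof
We have $\langle\alpha,\beta\rangle=\|\alpha\|^2$ and $\|\beta\|\leq2\|\alpha\|$. Hence $c_\beta\geq k\|\alpha\|/2-O(1)$. For large $k$ the series $\log Z_\beta$ thus converges near $c_\beta$, so that $r_g=0$ and the limit in Theorem \ref{main} is $\sum_\beta\log Z_\beta(c_\beta)$. By Lemma \ref{conv} each term is bounded by $C(1+k)^Ne^{-(c_\beta-h_X-1)l_0}$.
\endProof

\section{The regular case}

A single $\tau_\beta$ may contain $K$-types which cancel in (\ref{split}). So Theorem \ref{main} does not yet control the individual factors of $R$. In this section we assume that $\Lambda$ is integral and regular for $\fg$. Let $\Sigma'\supset\Sigma^+_K$ be the positive system defined by $\Lambda$, and let $\rho'$ be its half sum. Then $\lambda':=\Lambda-\rho'$ is dominant for $\Sigma'$. Set $A_\Lambda:=\Psi\cap\Sigma'$, a set of $q_\Lambda$ roots.

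For $A\subset\Psi$ consider the $K^0$-modules $U^j_A:=H^j(F,L\otimes\BC_A)$. Let $\mathcal H_A$ be the kernel of $\Delta$ on the bundle associated to $U_A^0$. The following estimate uses Parthasarathy's inequality in the way familiar from the theory of representations with cohomology \cite{VZ}.

\begin{lemma}\label{pos}
The operator $\Delta$ is non-negative on the bundle associated to $U^j_A$. It is positive if $j>0$. It is also positive if $A\neq A_\Lambda$ and $\langle\lambda',\eta\rangle\neq0$ for all $\eta\in\Psi$.
\end{lemma}
\beginProof
The weight of $L\otimes\BC_A$ is $\nu_0+\mu_A$. Here $\nu_0:=\Lambda-\rho_K$ is dominant for $\fk$, and the $\mu_A:=\sum_{\eta\in A}\eta-n\alpha$ are the weights of $S$. Their convex hull $\mathcal P$ is $W_K$-invariant.

Suppose $U^j_A\neq0$. By Bott's theorem its highest weight arises from $\nu_0+\mu_A$ by $j$ steps of the form
$$
 \nu_0+\mu\;\longmapsto\;\nu_0+\mu+(m-1)\vartheta,\qquad m:=-\langle\nu_0+\mu,\vartheta^\vee\rangle\geq2,
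$$
where $\vartheta$ is a simple root of $\fk$. As $-\langle\mu,\vartheta^\vee\rangle\geq m$, the point $\mu+(m-1)\vartheta$ lies strictly between $\mu$ and its reflection in $\vartheta$. So the highest weight of $U^j_A$ is $\nu_0+\mu$ with $\mu\in\mathcal P$, and $\mu$ is not an extreme point of $\mathcal P$ if $j>0$.

The module $S$ contains the irreducible module $S'$ of highest weight $\rho'-\rho_K$ \cite{P}. By \cite{PRV}, $U^j_A\otimes S'^*$ contains the irreducible module $V_\nu$ with extremal weight $\nu_0+\mu-(\rho'-\rho_K)=\lambda'+\mu$. Hence the irreducible summands of $U^j_A$ occur in $S\otimes V_\nu$. The highest weight $\nu$ satisfies $\|\nu+\rho_K\|=\|\lambda'+\xi\|$, where $\xi:=\mu+w\rho_K$ for some $w\in W_K$. From (\ref{parth}) and $D_\nu^2\geq0$ we get
$$
 \Delta\;\geq\;\|\lambda'+\rho'\|^2-\|\lambda'+\xi\|^2\;=\;2\langle\lambda',\rho'-\xi\rangle+\big(\|\rho'\|^2-\|\xi\|^2\big).
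$$
The set $\mathcal P+w\rho_K$ lies in the convex hull of the vectors $\frac12\sum_{\eta\in\Sigma'}\pm\eta$. These are the weights of the $\fg$-module of highest weight $\rho'$. So both summands on the right are non-negative. If $j>0$, the second one is positive by strict convexity. If $j=0$ and $A\neq A_\Lambda$, then $\rho'-\xi$ is a sum of roots in $\Sigma'$, at least one of which lies in $\pm\Psi$. Under the last hypothesis the first summand is then positive.
\endProof

\begin{theor}\label{regular}
Let $\Lambda$ be integral and regular. Then $H^q\cong\bigoplus_{|A|=q}\mathcal H_A$. Each $\log Z_\beta$ extends holomorphically to $\Re s>c_\beta$, and the residue of its derivative at $c_\beta$ is
$$
 \sum_{\sigma A=A}(-1)^{|A|}\big(N_\beta(A)-N_\beta(A_\Lambda)\big)\Tr(g|\mathcal H_A).
$$
Assume in addition that $\langle\lambda',\eta\rangle\neq0$ for all $\eta\in\Psi$, or that $\lambda$ is dominant and $H^q=0$ for $q<2n$. Then every $\log Z_\beta$ is holomorphic at $c_\beta$, and
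$$
 T^k_g(M,\F)=\sum_{\beta\in\Phi}\big(\CT^-_\beta+\log Z_\beta(c_\beta)\big).
$$
This applies in particular to flat $\F$ and every even $k>0$.
\end{theor}
\beginProof
The module (\ref{BW}) equals $\sum_{|A|=q}\sum_j(-1)^jU^j_A$, and
$$
 \tau_\beta=\sum_{A,j}(-1)^{|A|+j}N_\beta(A)\,U^j_A .
$$
So Lemma \ref{pos} gives the description of $H^q$, compatibly with $g$. It also shows that $m_\beta(\mu)=0$ for $\mu<0$ and that
$$
 m_\beta(0)=\sum_{\sigma A=A}(-1)^{|A|}N_\beta(A)\Tr(g|\mathcal H_A).
$$
By (\ref{det}), $\log Z_\beta$ is therefore holomorphic for $\Re s>c_\beta$. By (\ref{limit}) the residue at $c_\beta>0$ is $m_\beta(0)-\frac12(1+\sign p_\beta)P_\beta(0)$. This is the stated number, by Lemma \ref{index} and because $N_\beta(A_\Lambda)=\frac12(1+\sign p_\beta)\dim\fp^+_\beta$. Either additional hypothesis forces $\mathcal H_A=0$ for $A\neq A_\Lambda$; for the second one note that $A_\Lambda=\Psi$. So all these residues vanish, and Theorem \ref{main} gives the formula. For flat $\F$ we have $\lambda'=\lambda=k\alpha$, and $\langle\alpha,\eta\rangle>0$ on $\Psi$.
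\endProof

Finally we compare Theorems \ref{wolf} and \ref{main} for $g=1$. In this case $\sum_\beta\CT_\beta^-$ is the contribution of the identity to the trace formula, that is, the $L^2$-torsion. Let $X^+$ be the Wolf space dual to $X$, with the metric of opposite curvature, and let $\F^+$ be the bundle on it defined by $V_\circ$. Write $\Theta:=\widehat A(TM)\ch(\Sym^{k+n}H\otimes\F)$, and orient $M$ so that $\int_M\Theta=\sum_q(-1)^q\dim H^q$.

\begin{cor}\label{prop}
Let $g=1$ and let $\lambda$ be dominant and integral. Then
\begin{align*}
 \sum_{\beta\in\Psi}\CT^-_\beta={}&\dim\varphi\,\frac{\vol M}{\vol X^+}\,T^k(X^+,\F^+)
 -\sum_{\beta\in\Psi}\log\frac{\langle\Lambda,\beta\rangle}{2\pi}\,\int_M\Theta\\
 &-\sum_{j=1}^n\zeta'(-2j)\int_M\Theta\,\ch_{2j}(TM\otimes\BC),
\end{align*}
where $\zeta$ is the Riemann zeta function.
\end{cor}
\beginProof
By the proof of Lemma \ref{index}, $P_\beta(\ell)$ is the index of a twisted Dirac operator on $M$. As $\dim M=4n$, Hirzebruch's proportionality principle shows that it is $\dim\varphi\cdot\vol M/\vol X^+$ times the corresponding index on $X^+$. By Theorem \ref{wolf}, the first term on the right is thus $\sum_\beta\CT^+_\beta$, formed with the polynomials $P_\beta$ of $M$. All $p_\beta$ are positive, so
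$$
 \Xi^-_\beta(s)-\Xi^+_\beta(s)=P_\beta(0)\,p_\beta^{-s}-\sum_{\ell\geq1}\big(P_\beta(\ell)+P_\beta(-\ell)\big)\ell^{-s}.
$$
Write $P_\beta(\ell)+P_\beta(-\ell)=2P_\beta(0)+\sum_{j\geq1}e_{\beta,j}\ell^{2j}$. We have $\zeta(0)=-\frac12$, $\zeta'(0)=-\frac12\log2\pi$ and $\zeta(-2j)=0$ for $j\geq1$. Hence
$$
 \CT^-_\beta-\CT^+_\beta=-P_\beta(0)\log\frac{\langle\Lambda,\beta\rangle}{2\pi}-\sum_{j\geq1}e_{\beta,j}\,\zeta'(-2j),
$$
with $P_\beta(0)=\int_M\Theta$. Now $\psi^\ell\fp^++\psi^{-\ell}\fp^+=\psi^\ell\fp_\BC$ is a virtual $K$-module. So the index theorem gives
$$
 \sum_\beta\big(P_\beta(\ell)+P_\beta(-\ell)\big)=\int_M\Theta\,\ch\big(\psi^\ell(TM\otimes\BC)\big)
 =\sum_j\ell^{2j}\int_M\Theta\,\ch_{2j}(TM\otimes\BC),
$$
which determines $\sum_\beta e_{\beta,j}$.
\endProof

{\bf Example:} Let $M$ be a closed oriented $4$-manifold of constant curvature $-1$, let $\F$ be trivial and let $g=1$. In orthonormal coordinates $2\alpha=e_1+e_2$, $\Psi=\{e_1,e_2\}$ and $\Lambda=(\frac{k+3}2,\frac{k+1}2)$. One finds
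$$
 \tau_{e_1}=\Sym^{k+2}H-\Sym^{k+1}H\otimes E,\qquad\tau_{e_2}=\Sym^{k+2}H .
$$
Let $\chi_j$ be the character of $\Sym^j\BC^2$. On the stabilizer ${\bf SO}(3)$ of a unit vector, the characters of these two modules are $-\chi_k$ and $\chi_{k+2}$. Consider the Selberg zeta functions
$$
 \log Z(s,\chi_j):=-\sum_{[\gamma]\neq1}\frac{J_\gamma(0)\,\chi_j(u)}{m_\gamma}\,e^{-sl_\gamma},
$$
where $m_\gamma$ is the multiplicity of the closed geodesic. By (\ref{isol}) we have $Z_{e_1}=Z(\,\cdot\,,\chi_k)^{-1}$ and $Z_{e_2}=Z(\,\cdot\,,\chi_{k+2})$. The Pontryagin form of $M$ vanishes, $\vol M/\vol S^4$ is half the Euler number $\chi(M)$, and the index on $S^4$ is $\binom{k+3}3$. So Theorem \ref{regular} and Corollary \ref{prop} give, for every even $k>0$,
$$
 T^k(M)=\frac{\chi(M)}2\left(T^k(S^4)-\binom{k+3}3\log\frac{(k+1)(k+3)}{16\pi^2}\right)
 +\log\frac{Z(\frac{k+1}2,\chi_{k+2})}{Z(\frac{k+3}2,\chi_k)}\,.
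$$

\end{document}
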